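\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\EG}{\mathbb E^G}
\newcommand{\Eb}{\overline{\mathbb E}^G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\qv}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[The variational representation for $G$-Brownian functionals]{A short proof of the variational representation for functionals of $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short probabilistic proof of the variational representation of Gao and Osuka for bounded functionals of $G$-Brownian motion. It rests on a Hahn--Banach argument at a martingale law which attains the $G$-expectation, and it does not require $G$ to be non-degenerate.
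\end{abstract}

\maketitle

\section{Introduction}

Peng's $G$-expectation (\cite{Peng}) describes a Brownian motion whose covariance is only known to lie in a given set $\Sigma$. Denis, Hu and Peng (\cite{DHP}) expressed it as a supremum of ordinary expectations over a family of martingale laws.

Our subject is the formula
\begin{equation}\label{intro}
\log\EG\big(e^{\Phi(B)}\big)=\sup_{\eta\in(M_G^2(0,T))^d}\EG\big(\Phi(B^\eta)-H_T^G(\eta)\big)
\end{equation}
for bounded $\Phi\in L^1_G(\Omega_T)$, where $B$ is a $G$-Brownian motion and
\begin{equation}\label{shift}
B_t^\eta=B_t+\int_0^t d\qv{B}_s\,\eta_s,\qquad
H_t^G(\eta)=\frac12\sum_{i,j=1}^d\int_0^t\eta^i_s\eta^j_s\,d\qv{B}^{ij}_s .
\end{equation}
It was proved by Gao (\cite[Theorem 3.1]{Gao}) and by Osuka (\cite[Theorem 3.1]{Osuka}) for uniformly positive definite $\Sigma$, and both authors applied it to large deviations. Gao's statement includes the fact that bounded step controls suffice.

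For ordinary Brownian motion, (\ref{intro}) is due to Bou\'e and Dupuis (\cite{BD}); see \cite{Zhang} and \cite{Lehec} for later proofs and \cite{Budhiraja} for a survey. Under $G$-expectation, both existing proofs treat cylinder functionals first and then pass to the limit. Gao constructs a control from the $G$-heat equation, using Krylov's interior regularity theorem and a chain of $G$-stochastic differential equations. Osuka uses a Clark--Ocone type formula under $G$-expectation and an absolute continuity estimate for the capacity. Both rely on the $G$-Girsanov theorem, whose degenerate case was obtained later by Liu (\cite{Liu}).

We use none of these tools, nor any martingale representation theorem, nor the formula of Bou\'e and Dupuis. Beyond the basic definitions, we take from the $G$-theory only the representation of \cite{DHP}, which both earlier proofs also use. The idea is to work under a single martingale law $P$ that maximizes $E_P(e^\Phi)$. Under this law $e^\Phi$ is, up to a constant, a limit of stochastic integrals, since otherwise the Hahn--Banach theorem would produce a better law. The normalized density $e^\Phi/E_P(e^\Phi)$ is then a limit of Girsanov densities of step processes, and each of these yields a control by a finite recursion. The argument treats general $\Phi$ directly and allows singular matrices in $\Sigma$.

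Several ingredients are borrowed. The Hahn--Banach perturbation is the one by which Douglas (\cite{Douglas}) and Jacod and Yor (\cite{JY}) studied extremal measures. The recursion for step controls goes back to \cite{BD} and appears in the $G$-setting in the lower bound of \cite{Osuka}. Our lower bound is the Girsanov--Jensen argument of \cite{Gao}, localized as in \cite{Lehec}, where the Gibbs density is also approximated in $L^2$. What we add is the use of the maximizing law, which lets these classical arguments replace the nonlinear analysis.

Section 2 fixes the notation and collects standard facts on martingale laws. Section 3 contains the theorem and its proof. We do not revisit the applications to large deviations.

\section{$G$-expectation and martingale laws}

\subsection{$G$-expectation}

Fix $T>0$. Let $\Omega_T$ be the space of continuous paths $[0,T]\to\mathbb R^d$ starting at $0$, with the uniform norm, canonical process $B$ and canonical filtration $(\cF_t)$. Let $L_{ip}(\Omega_t)$ consist of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Let $\Sigma$ be a nonempty compact convex set of non-negative definite symmetric $d\times d$ matrices, and put
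$$
G(A)=\tfrac12\sup_{\sigma\in\Sigma}(A,\sigma),\qquad \Gamma=\{\sigma^{1/2}:\sigma\in\Sigma\},
$$
where $(A,\sigma)=\operatorname{tr}(A\sigma)$ for symmetric $A$.

We need two properties of the $G$-expectation $\EG$ on $L_{ip}(\Omega_T)$. The first is part of its definition (\cite{Peng}). If $\Delta_kB=B_{t_k}-B_{t_{k-1}}$ for $0=t_0<\dots<t_n\le T$, and $\psi$ is bounded and Lipschitz, then
\begin{equation}\label{indep}
\EG\big(\psi(\Delta_1B,\dots,\Delta_nB)\big)=\EG\big(\psi_1(\Delta_1B,\dots,\Delta_{n-1}B)\big),
\end{equation}
where $\psi_1(x)=\EG(\psi(x,\Delta_nB))$. The second is the representation of \cite[Section 3]{DHP}: for a standard Brownian motion $W$,
\begin{equation}\label{dhp}
\EG(X)=\sup_\theta E\Big(X\Big(\int_0^\cdot\theta_s\,dW_s\Big)\Big),\qquad X\in L_{ip}(\Omega_T),
\end{equation}
where $\theta$ runs over the $\Gamma$-valued processes that are progressive for the filtration of $W$.

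\subsection{Martingale laws}

Let $\cP$ be the set of laws on $\Omega_T$ of the continuous local martingales $Y$, on arbitrary filtered probability spaces, such that $Y_0=0$ and almost surely
\begin{equation}\label{bracket}
\qv{Y}_t-\qv{Y}_s\in(t-s)\Sigma,\qquad 0\le s\le t\le T.
\end{equation}
Such a $Y$ is a true martingale. Its bracket is a limit in probability of sums of products of increments. Hence the law of $Y$ determines that of $(Y,\qv Y)$, and $P\in\cP$ if and only if $B$ is a $P$-martingale satisfying (\ref{bracket}).

The next lemma is the known weak formulation of the $G$-expectation (cf.\ Dolinsky, Nutz and Soner \cite[Section 3]{DNS}). A proof is included for completeness.

\begin{lem}\label{weak}
The set $\cP$ is weakly compact, and $\EG(X)=\sup_{P\in\cP}E_P(X)$ for $X\in L_{ip}(\Omega_T)$.
\end{lem}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives $E_P|B_t-B_s|^4\le C|t-s|^2$ on $\cP$, so $\cP$ is tight. We have $\Sigma=\{\sigma:(A,\sigma)\le2G(A)\text{ for all }A\}$, and a continuous supermartingale of finite variation is non-increasing. Thus $P\in\cP$ if and only if $B$ is a square integrable martingale and $B_t\cdot AB_t-2G(A)t$ is a supermartingale for every symmetric $A$. By the moment bound these conditions pass to weak limits, so $\cP$ is compact.

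The laws in (\ref{dhp}) belong to $\cP$, so it remains to show $E_P(X)\le\EG(X)$ for $P\in\cP$. On an extension of the probability space write $B=\int\theta\,dW$, where $\theta=(d\qv B/dt)^{1/2}$ and $W$ is a Brownian motion for a filtration in which $\theta$ is progressive (cf.\ \cite[Section 3.4]{KS}). Replacing $\theta^2$ on each cell of a fine grid by its average over the preceding cell, and by a fixed point of $\Sigma$ on the first cell, approximates $\theta$ in $L^2$ by adapted $\Gamma$-valued step processes. It therefore suffices to bound $E(X(Y))$ for $Y=\int\theta\,dW$ with such a step process $\theta$. Refining the grid, write $X=\psi(\Delta_1B,\dots,\Delta_nB)$. Given the past, $\Delta_nY$ has the law of $\gamma\Delta_nW$ for some $\gamma\in\Gamma$. So (\ref{dhp}), with constant integrands, gives
$$
E\big(\psi(\Delta_1Y,\dots,\Delta_nY)\big)\le E\big(\psi_1(\Delta_1Y,\dots,\Delta_{n-1}Y)\big).
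$$
Iterating and comparing with (\ref{indep}), we get $E(X(Y))\le\EG(X)$.
\end{proof}

For Borel $X$ write $\Eb(X)=\sup_{P\in\cP}E_P(X)$. A set is polar if it is null for every $P\in\cP$. (Every weakly compact family representing $\EG$ gives the same polar sets: $\EG$ determines the capacity of closed sets, and inner regularity does the rest.) The completion $L^p_G(\Omega_t)$ of $L_{ip}(\Omega_t)$ is its closure for the norm $(\Eb|X|^p)^{1/p}$ among the $\cF_t$-measurable functions, modulo polar sets. It is stable under Lipschitz functions and under multiplication by its bounded elements. For $X\in L^1_G(\Omega_T)$, the map $P\mapsto E_P(X)$ is a uniform limit of continuous functions on $\cP$. Hence
\begin{equation}\label{max}
\EG(X)=\max_{P\in\cP}E_P(X),\qquad X\in L^1_G(\Omega_T).
\end{equation}

\subsection{Controls and the Girsanov formula}

The space $M_G^{2,0}(0,T)$ consists of the step processes $\sum_k\eta_kI_{[t_k,t_{k+1})}$ with $\eta_k\in L^2_G(\Omega_{t_k})$, and $M^2_G(0,T)$ is its completion for the norm $(\Eb\int_0^T|\eta_t|^2dt)^{1/2}$. We use progressive versions of these processes. For $\eta\in(M_G^2(0,T))^d$, the entries of $\qv B_t$ and $B^\eta_t$ lie in $L^2_G(\Omega_t)$, and $H_T^G(\eta)\in L^1_G(\Omega_T)$. Under each $P\in\cP$ they coincide with the classical objects (cf.\ \cite{Peng}, \cite{DHP}). We call $h=\sum_kh_kI_{[t_k,t_{k+1})}$ \emph{elementary} if $h_k\in(L_{ip}(\Omega_{t_k}))^d$ for all $k$.

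Under a fixed $P\in\cP$, (\ref{shift}) makes sense for every progressive $\xi$ with $H_T^G(\xi)<\infty$, and we put
$$
\cE^\xi=\exp\Big\{\int_0^T\xi_s\,dB_s-H_T^G(\xi)\Big\}.
$$
Suppose that $H_T^G(\xi)\le c$ for a constant $c$. By Novikov's criterion, $E_P(\cE^\xi)=1$ and
\begin{equation}\label{L4}
E_P\big((\cE^\xi)^4\big)=E_P\big(\cE^{4\xi}e^{12H_T^G(\xi)}\big)\le e^{12c}.
\end{equation}
By the classical Girsanov theorem, $B^{-\xi}$ is a local martingale with bracket $\qv B$ under the measure $\cE^\xi P$. Therefore
\begin{equation}\label{girsanov}
\text{the law of $B^{-\xi}$ under $\cE^\xi P$ belongs to $\cP$.}
\end{equation}

\section{The variational representation}

The following theorem contains \cite[Theorem 3.1]{Gao} and \cite[Theorem 3.1]{Osuka}.

\begin{thm}\label{main}
Let $\Phi\in L^1_G(\Omega_T)$ be bounded. Then $\Phi(B^\eta)\in L^1_G(\Omega_T)$ for every $\eta\in(M_G^2(0,T))^d$, and
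\begin{equation}\label{formula}
\begin{aligned}
\log\EG\big(e^{\Phi(B)}\big)
&=\sup_{\eta\in(M_G^2(0,T))^d}\EG\big(\Phi(B^\eta)-H_T^G(\eta)\big)\\
&=\sup_{\eta\in(M_G^{2,0}(0,T))^d,\ \eta\text{ bounded}}\EG\big(\Phi(B^\eta)-H_T^G(\eta)\big).
\end{aligned}
\end{equation}
\end{thm}

\begin{rmk}
It is noted in \cite{Gao} and \cite{Osuka} that the theorem would follow from the same formula under each martingale law. That formula is false in general. Let $\Phi$ be a bounded function of $\qv B_T$ which is not $P$-a.s.\ constant. A drift does not change the bracket, so
$$
\sup_\eta E_P\big(\Phi(B^\eta)-H_T^G(\eta)\big)=E_P(\Phi)<\log E_P(e^\Phi).
$$
This explains why the law changes from $P$ to $P'$ in Lemma \ref{control} below.
\end{rmk}

The first lemma is the key step.

\begin{lem}\label{density}
Let $\Phi$ be a bounded Borel function, let $P$ maximize $E_P(e^\Phi)$ over $\cP$, and put $D=e^\Phi/E_P(e^\Phi)$. Then $D$ lies in the $L^2(P)$-closure of $\{\cE^h:h\text{ elementary}\}$.
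\end{lem}

\begin{proof}
{\it Step 1. Separation.} Let $V$ be the linear span of the constants and the variables $I_A(B^i_t-B^i_s)$, where $s<t$, $A\in\cF_s$ and $1\le i\le d$. Suppose that $D$ is not in the $L^1(P)$-closure of $V$. The Hahn--Banach theorem gives a Borel function $N$ with $|N|\le\frac12$ such that
$$
E_P(Nv)=0\quad\text{for all }v\in V,\qquad E_P(ND)>0.
$$
The first condition makes $(1+N)P$ a probability measure under which $B$ is a martingale. It is equivalent to $P$, so the bracket is unchanged and $(1+N)P\in\cP$. The second condition then contradicts the maximality of $P$.

Thus $D$ lies in the closure of $V$. Since $E_P(D)=1$, there are bounded adapted step processes $z^n$ such that the martingales $M^n_t=1+\int_0^tz^n_s\,dB_s$ satisfy $E_P|M^n_T-D|\to0$.

{\it Step 2. Stopping.} Choose $\delta\in(0,\frac12]$ with $2\delta\le D\le1/(2\delta)$, and let
$$
\tau_n=\inf\{t:M^n_t\notin(\delta,1/\delta)\}\wedge T.
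$$
On $\{\tau_n<T\}$, the variable $M^n_{\tau_n}=E_P(M^n_T|\cF_{\tau_n})$ differs from $E_P(D|\cF_{\tau_n})$ by at least $\delta$. Hence $\delta P(\tau_n<T)\le E_P|M^n_T-D|\to0$. So $M^n_{\tau_n}\to D$ in probability, and also in $L^2(P)$ because $\delta\le M^n_{\tau_n}\le1/\delta$. By It\^o's formula for $\log M^n$, we have $M^n_{\tau_n}=\cE^{\xi^n}$ with the bounded process $\xi^n=z^nI_{[0,\tau_n]}/M^n$.

{\it Step 3. Elementary processes.} Step processes are dense among the progressive processes in $L^2(dt\otimes P)$, and $L_{ip}(\Omega_t)$ is dense in $L^2(\cF_t,P)$. After truncation, each bounded progressive $\xi$ is thus a limit in $L^2(dt\otimes P)$ of uniformly bounded elementary processes $h^m$. Then $\cE^{h^m}\to\cE^\xi$ in probability, and in $L^2(P)$ by (\ref{L4}). Apply this to each $\xi^n$.
\end{proof}

The second lemma turns an elementary change of measure into a control.

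\begin{lem}\label{control}
Let $P\in\cP$ and let $h$ be elementary. There are $P'\in\cP$ and a bounded $\eta\in(M_G^{2,0}(0,T))^d$ such that, for every bounded Borel $\Phi$,
$$
E_{P'}\big(\Phi(B^\eta)-H_T^G(\eta)\big)=E_P\big(\cE^h(\Phi-\log\cE^h)\big).
$$
\end{lem}

\begin{proof}
Write $h=\sum_kh_kI_{[t_k,t_{k+1})}$. For $y\in\Omega_T$ and a continuous matrix-valued path $a$, consider the equation
$$
x_t=y_t+\sum_k(a_{t\wedge t_{k+1}}-a_{t\wedge t_k})\,h_k(x),\qquad t\in[0,T].
$$
It gives $x$ on $[t_k,t_{k+1}]$ explicitly from $x$ on $[0,t_k]$. So it has a unique solution $x=S(y,a)$, and $S$ is continuous. Put $X=S(B,\qv B)$ and $\eta=h(X)$, so that $X=B^\eta$. By induction on $k$, we have $X_t\in(L^2_G(\Omega_t))^d$ for $t\le t_k$ and $h_k(X)\in(L^2_G(\Omega_{t_k}))^d$. Thus $\eta$ is a bounded element of $(M_G^{2,0}(0,T))^d$.

Let $Q=\cE^hP$ and $Y=B^{-h}$, and let $P'$ be the law of $Y$ under $Q$. By (\ref{girsanov}), $P'\in\cP$. Since $\qv Y=\qv B$, the pair $(B,\qv B)$ under $P'$ has the law of $(Y,\qv B)$ under $Q$. The definition of $Y$ says that $S(Y,\qv B)=B$. Hence $(X,\qv B)$ under $P'$ has the law of $(B,\qv B)$ under $Q$, and
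$$
E_{P'}\big(\Phi(B^\eta)-H_T^G(\eta)\big)=E_Q\big(\Phi-H_T^G(h)\big)=E_Q\big(\Phi-\log\cE^h\big).
$$
The last equality holds because $\log\cE^h=\int_0^Th_s\,dY_s+H_T^G(h)$ and $Y$ is a $Q$-martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a bounded Borel version of $\Phi$.

{\bf The lower bound.} Let $\eta\in(M_G^2(0,T))^d$ and $P\in\cP$, and let $\Psi$ be any bounded Borel function. The process $\eta^n_t=\eta_tI_{\{H^G_t(\eta)<n\}}$ satisfies $H_T^G(\eta^n)=H_T^G(\eta)\wedge n$. By (\ref{girsanov}) and Jensen's inequality,
$$
\log\Eb(e^\Psi)\ge\log E_P\big(e^{\Psi(B^{\eta^n})}\cE^{-\eta^n}\big)\ge E_P\big(\Psi(B^{\eta^n})-H_T^G(\eta^n)\big).
$$
Since $B^{\eta^n}=B^\eta$ on $\{H_T^G(\eta)<n\}$, we may let $n\to\infty$ by dominated convergence. Taking the supremum over $P$ gives
\begin{equation}\label{lower}
\log\Eb(e^\Psi)\ge\Eb\big(\Psi(B^\eta)-H_T^G(\eta)\big).
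\end{equation}
With $\Psi=\Phi$, this is the lower bound.

The same inequality shows that $\Phi(B^\eta)$ is well defined in $L^1_G(\Omega_T)$. Let $F_n\ge0$ be uniformly bounded Borel functions with $\Eb(F_n)\to0$. For each $\lambda>0$ we have $\Eb(e^{\lambda F_n})\to1$, so (\ref{lower}) with $\Psi=\lambda F_n$ gives
$$
\limsup_{n\to\infty}\Eb\big(F_n(B^\eta)\big)\le\lambda^{-1}\EG\big(H_T^G(\eta)\big).
$$
As $\lambda$ is arbitrary, $\Eb(F_n(B^\eta))\to0$. Taking for $F_n$ the indicator of a fixed polar set shows that $\Phi(B^\eta)$ does not depend on the version of $\Phi$. Now take $F_n=|\Phi-\Phi_n|$, where $\Phi_n\in L_{ip}(\Omega_T)$ are uniformly bounded and converge to $\Phi$ in $L^1_G(\Omega_T)$. Then $\Phi(B^\eta)$ is the limit of $\Phi_n(B^\eta)\in L^1_G(\Omega_T)$, so it belongs to this space.

{\bf The upper bound.} By (\ref{max}) there is $P\in\cP$ with $E_P(e^\Phi)=\EG(e^\Phi)$. Lemma \ref{density} gives elementary $h^n$ with $\cE^{h^n}\to D=e^\Phi/\EG(e^\Phi)$ in $L^2(P)$. Lemma \ref{control} gives bounded $\eta^n\in(M_G^{2,0}(0,T))^d$ with
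$$
\EG\big(\Phi(B^{\eta^n})-H_T^G(\eta^n)\big)\ge E_P\big(\cE^{h^n}(\Phi-\log\cE^{h^n})\big).
$$
Since $|x\log x|\le1+x^2$, the integrands on the right are uniformly integrable. Their expectations therefore converge to
$$
E_P\big(D(\Phi-\log D)\big)=\log\EG(e^\Phi).
$$
Together with (\ref{lower}), this proves both equalities in (\ref{formula}).
\end{proof}

\begin{rmk}
With $\Eb$ in place of $\EG$, (\ref{formula}) holds for every bounded Borel $\Phi$. Indeed, (\ref{lower}) was proved in this generality. The upper bound only needs a maximizing law, which exists when $\Phi$ is upper semicontinuous. For Borel $\Phi$ and $P\in\cP$, Lusin's theorem gives a closed set $F$, with $P(F)$ close to $1$, on which $\Phi$ is continuous. The function $\Phi'$ equal to $\Phi$ on $F$ and to $\inf\Phi$ elsewhere is upper semicontinuous, and $\Phi'\le\Phi$. So both suprema for $\Phi$ are at least $\log E_P(e^{\Phi'})$, which is arbitrarily close to $\log E_P(e^\Phi)$. For $\Sigma=\{I_{d\times d}\}$ this recovers the formula of \cite{BD}.
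\end{rmk}

\end{document}
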